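\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\CL{\mathcal{L}}
\DeclareMathOperator{\var}{var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[The spectral gap for OU-processes on Lie groups]{A Short Proof of the Spectral Gap for Ornstein-Uhlenbeck Processes on Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudoin, Hairer and Teichmann attach to a left-invariant hypoelliptic diffusion on a Lie group an Ornstein-Uhlenbeck process (OU-process) whose invariant measure is the heat kernel measure at time $t$. They derive its spectral gap from the Driver-Melcher gradient inequality. We prove the spectral gap directly, without differentiating the semigroup or its kernel. Crude two-sided Gaussian bounds give a Poincar\'e-type estimate with a loss in time, and a geometric series removes the loss.

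The argument yields a gap of size $1/(2Kt)$ on every connected Lie group for $t$ in a bounded interval, and for all $t>0$ under polynomial volume growth. Free nilpotent groups and $SU(2)$ are thus covered by one proof. For stratified groups we also include an elementary derivation of the Gaussian bounds.
\end{abstract}
\maketitle

\section{Introduction}

Let $V_1,\ldots,V_d$ be left-invariant vector fields that generate the Lie algebra of a connected Lie group $G$, and let $X$ solve
$$
dX_t=\sum_{i=1}^d V_i(X_t)\circ dB^i_t\;,\qquad X_0=e\;.
$$
Write $p_t$ for the density of $X_t$ with respect to a right Haar measure $\mu$, and put $\Gamma(f)=\sum_i (V_if)^2$. The natural OU-process of Baudoin, Hairer and Teichmann \cite{BHT} is obtained by adding half the horizontal gradient of $\log p_t$ as a drift, for a fixed $t>0$. It has a spectral gap of size $\frac{1}{2Kt}$ exactly when test functions satisfy the Poincar\'e inequality
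\begin{equation}\label{e:intro}
\var f(X_t)\le K t\,\E\,\Gamma(f)(X_t)\;.
\end{equation}

The main result of \cite{BHT} (Theorem 4.1 with Corollaries 4.3 and 4.4) is that a gap exists whenever the heat semigroup satisfies a Driver-Melcher inequality $\Gamma(P_tf)\le\phi(t)P_t\Gamma(f)$ with $\phi$ locally integrable, and that \eqref{e:intro} holds with $K$ independent of $t$ on free nilpotent groups and on $SU(2)$. The hard part is the gradient inequality. It was obtained by Malliavin calculus in the nilpotent case \cite{DM,Mel}, and through a study of the explicit kernel on $SU(2)$ \cite{BB}.

The shortest earlier proof we know is that of F.~Lust-Piquard \cite[Section 2.2]{LP}, which applies to stratified groups. She expands right-invariant vector fields in left-invariant ones and integrates by parts repeatedly along the brackets. The resulting terms are controlled by Gaussian estimates, with almost sharp exponents, for $p_1$ and its derivatives. Scaling and semigroup interpolation then give \eqref{e:intro}. Recently F.~Baudoin and G.~Yang \cite{BY} proved much stronger gradient bounds, and hence Poincar\'e and logarithmic Sobolev inequalities, for sub-Laplacians on all connected Lie groups, by developing a theory of Li-Yau inequalities. What we offer is therefore a new proof rather than a new inequality.

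We bypass gradient bounds altogether. The only estimate used is the classical two-sided Gaussian bound for $p_t$ itself, with arbitrary constants in the exponents. There are two steps. First, we join two independent positions of the diffusion at times of order $h$ by a geodesic. This bounds the mean square difference of the values of $f$ by $Ch\,P_{\lambda h}\Gamma(f)$, with a large constant $\lambda$ (Section~\ref{sec:two}). Second, we approach $t$ by steps $h$ equal to $1/\lambda$ times the time that remains. Every step is then charged to the same quantity $P_t\Gamma(f)$, and the costs form a geometric series (Section~\ref{sec:gap}).

The first step adapts N.~Varopoulos' proof of the Poincar\'e inequality on balls by translation along geodesics \cite{Var}. The second is an analogue in time of the chains of shrinking balls with which D.~Jerison \cite{Jer} passes from a weak to a strong Poincar\'e inequality. The non-explosion result \cite[Proposition 3.1]{BHT} is a separate matter, which we neither use nor reprove.

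\section{Preparations on heat kernels}\label{sec:prep}

Let $\CL=\frac12\sum_iV_i^2$ and $P_tf(x)=\E f(xX_t)$. The density $p_t$ is smooth and positive \cite{Hor,Bony}. The product of independent copies of $X_s$ and $X_t$ has the law of $X_{s+t}$. Reversing the Brownian motion in time shows that $X_t^{-1}$ has the same law as $X_t$. Hence this law can be written both as $p_t\,\mu$ and as $\check p_t\,\check\mu$, where $\check p_t(x)=p_t(x^{-1})$ and $\check\mu(E)=\mu(E^{-1})$ is a left Haar measure. On unimodular groups the accents can be ignored.

The OU-generator is $\CL^t=\CL+\frac12\sum_i(V_i\log p_t)V_i$. Integration by parts gives $-\int f\,\CL^tf\;p_t\,d\mu=\frac12\int\Gamma(f)\,p_t\,d\mu$ for $f\in C_0^\infty(G)$. Since $p_t\,\mu$ is the law of $X_t$, the operator $\CL^t$ has a spectral gap of size $a$ in $L^2(p_t\,\mu)$ if and only if
\begin{equation}\label{e:gap}
2a\,\bigl(P_tf^2-(P_tf)^2\bigr)\le P_t\Gamma(f)\;,\qquad f\in C_0^\infty(G)\;,
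\end{equation}
holds at $e$. By left invariance it then holds at every point.

Let $|g|$ be the Carnot-Carath\'eodory distance from $e$ to $g$. It satisfies $|g^{-1}|=|g|$ and $|xy|\le|x|+|y|$. Every $g$ is reached by a minimizing geodesic $\gamma\colon[0,1]\to G$ from $e$, for which $\dot\gamma=\sum_i\alpha_iV_i(\gamma)$ with $\sum_i\alpha_i^2=|g|^2$ almost everywhere. Left invariance of the $V_i$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{e:path}
|f(yg)-f(y)|^2\le|g|^2\int_0^1\Gamma(f)\bigl(y\gamma(u)\bigr)\,du\;,\qquad f\in C^1(G),\ y\in G\;.
\end{equation}

We put $v(s)=\mu\{x:|x|\le\sqrt s\}$ and recall the following classical result.

\begin{proposition}\label{gauss}
Let $0<T<\infty$; if $G$ has polynomial volume growth, $T=\infty$ is allowed as well. There is $A\ge1$ such that, for all real $0<s\le T$ and all $x\in G$, one has $v(s)\le A\,v(s/2)$ and
\begin{equation}\label{e:gauss}
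\frac{1}{A\,v(s)}\exp\Bigl(-\frac{A|x|^2}{s}\Bigr)\le p_s(x)\le\frac{A}{v(s)}\exp\Bigl(-\frac{|x|^2}{As}\Bigr)\;.
\end{equation}
\end{proposition}

For polynomial growth see \cite{SC} and \cite[Chapter VIII]{VSC}. For compact groups one can also use \cite{JSC} when $s\le1$, and $\min p_1\le p_s\le\max p_1$ when $s\ge1$. For arbitrary non-compact groups and $T=1$, see \cite{VSC}, or the statement in \cite[Section 2 and Lemma 3.1]{BPV}. The latter carries a modular factor lying between $e^{-c|x|}$ and $e^{c|x|}$, which is absorbed by enlarging $A$. Any finite $T$ follows on replacing $V_i$ by $\sqrt T\,V_i$. Linear independence of the $V_i$ may be assumed, since it can be arranged without changing $\CL$, $\Gamma$ or the distance. For stratified groups we prove the proposition in Section~\ref{sec:strat}.

Note that $\check p_s$ satisfies \eqref{e:gauss} too. From now on $T$ and $A$ are as in Proposition~\ref{gauss}, and $\lambda=16A^2$.

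\section{A two-point estimate}\label{sec:two}

\begin{proposition}\label{twopoint}
There is a constant $C$, depending only on $A$, with the following property. Let $0<\lambda h\le T$ and $a,b\in[h,2h]$, and let $Y$ and $Z$ be independent with the laws of $X_a$ and $X_b$. Then, for all $f\in C^1(G)$ and $x\in G$,
$$
\E\,|f(xY)-f(xZ)|^2\le Ch\,P_{\lambda h}\Gamma(f)(x)\;.
$$
\end{proposition}

\begin{proof}
By left invariance we may take $x=e$. Fix $g\in G$ and a minimizing geodesic $\gamma$ from $e$ to $g$. For $y\in G$ and $u\in[0,1]$ put
$$
z=yg\;,\qquad w=y\gamma(u)\;,\qquad r=|y|+|z|\;.
$$
Then $|g|\le r$. Adding $|w|\le|y|+u|g|$ and $|w|\le|z|+(1-u)|g|$ shows that $|w|\le r$ as well. So \eqref{e:gauss} gives
\begin{align*}
|g|^2\,p_a(y)\,\check p_b(z)&\le\frac{A^2r^2}{v(h)^2}\,e^{-r^2/(4Ah)}\le\frac{8A^3h}{v(h)^2}\,e^{-r^2/(8Ah)}\;,\\
p_{\lambda h}(w)\,\check p_{\lambda h}(g)&\ge\frac{1}{A^2v(\lambda h)^2}\,e^{-r^2/(8Ah)}\;.
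\end{align*}
The ratio $v(\lambda h)/v(h)$ is bounded in terms of $A$ by doubling. Hence
$$
|g|^2\,p_a(y)\,\check p_b(yg)\le Ch\,p_{\lambda h}\bigl(y\gamma(u)\bigr)\,\check p_{\lambda h}(g)\;.
$$
Together with \eqref{e:path} and the right invariance of $\mu$, this yields
\begin{align*}
\int|f(y)-f(yg)|^2\,p_a(y)\,\check p_b(yg)\,\mu(dy)
&\le Ch\,\check p_{\lambda h}(g)\int_0^1\!\!\int\bigl(\Gamma(f)\,p_{\lambda h}\bigr)\bigl(y\gamma(u)\bigr)\,\mu(dy)\,du\\
&=Ch\,\check p_{\lambda h}(g)\,P_{\lambda h}\Gamma(f)(e)\;.
\end{align*}
Now integrate with respect to $\check\mu(dg)$. The left side becomes $\E|f(Y)-f(Z)|^2$ because $\check\mu$ is left-invariant, and $\check p_{\lambda h}$ integrates to one.
\end{proof}

\section{The spectral gap of the natural OU-process}\label{sec:gap}

\begin{theorem}\label{main}
Let $K=4\lambda C$. For every real $0<t\le T$ and every bounded $f\in C^1(G)$,
\begin{equation}\label{e:main}
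P_tf^2-(P_tf)^2\le Kt\,P_t\Gamma(f)\;.
\end{equation}
In particular, $\CL^t$ has a spectral gap of size $\frac1{2Kt}$ in $L^2(p_t\,\mu)$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{e:main} at $e$. Put $\theta=1-1/\lambda$ and, for $k\ge0$,
$$
t_k=(1-\theta^k)\,t\;,\qquad h_k=t_{k+1}-t_k=\theta^kt/\lambda\;,\qquad\text{so that}\quad t_k+\lambda h_k=t\;.
$$
Let $\sigma_k$ be the standard deviation of $f(X_{t_k})$.

Take independent $W,Y,Z$ with the laws of $X_{t_k}$, $X_{h_k}$ and $X_{h_k+h_{k+1}}$. Then $WY$ and $WZ$ have the laws of $X_{t_{k+1}}$ and $X_{t_{k+2}}$. Conditioning on $W$ and applying Proposition~\ref{twopoint} with $h=h_k$, we get
$$
\E\,|f(WY)-f(WZ)|^2\le Ch_k\,P_{t_k}P_{\lambda h_k}\Gamma(f)(e)=Ch_k\,P_t\Gamma(f)(e)=:\varepsilon_k^2\;.
$$
The standard deviation is a seminorm dominated by the $L^2$-norm, so $\sigma_{k+2}\le\sigma_{k+1}+\varepsilon_k$. For $k=0$ we have $W=e$, so $f(WY)$ and $f(WZ)$ are independent and $\sigma_1^2+\sigma_2^2\le\varepsilon_0^2$. In particular $\sigma_2\le\varepsilon_0$. Finally $f(X_{t_k})\to f(X_t)$ boundedly, and therefore
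$$
\sqrt{\var f(X_t)}=\lim_{k\to\infty}\sigma_k\le\sum_{k\ge0}\varepsilon_k=\frac{\varepsilon_0}{1-\sqrt\theta}\le2\lambda\,\varepsilon_0=\sqrt{4\lambda Ct\,P_t\Gamma(f)(e)}\;.
$$
This is \eqref{e:main}, and the spectral gap follows from \eqref{e:gap}.
\end{proof}

\begin{corollary}\label{cor:all}
On every connected Lie group, $\CL^t$ has a spectral gap for every $t>0$. If $G$ has polynomial volume growth, the gap has size $\frac1{2Kt}$ with one constant $K$ for all $t>0$. This includes all nilpotent and all compact groups, in particular the free nilpotent groups and $SU(2)$.
\end{corollary}

\begin{proof}
Take $T=t$ for the first statement and $T=\infty$ for the second.
\end{proof}

\begin{remark}
Corollary~\ref{cor:all} contains Corollaries 4.3 and 4.4 of \cite{BHT}. It also shows that the two assertions of Theorem 4.1 there, whose equivalence is \eqref{e:gap}, hold without the Driver-Melcher hypothesis. That theorem further names a value of the gap when a bound $\Gamma(P_sf)\le\phi(s)P_s\Gamma(f)$ is given in advance. For this clause we keep the standard one-line argument: It\^o's isometry for the bounded martingale $s\mapsto P_{t-s}f(X_s)$ gives
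$$
\var f(X_t)=\int_0^tP_s\Gamma(P_{t-s}f)(e)\,ds\le\Bigl(\int_0^t\phi(s)\,ds\Bigr)P_t\Gamma(f)(e)\;,
$$
so the gap is at least $\bigl(2\int_0^t\phi\bigr)^{-1}$. Nothing above depends on this identity.
\end{remark}

\begin{remark}
Two-sided Gaussian bounds on a density do not by themselves give a Poincar\'e inequality. The density proportional to $\exp(-x^2(2+\sin x))$ on $\mathbb R$ obeys such bounds and has no spectral gap, as one sees by testing on functions that rise from $0$ to $1$ on a unit interval centred at $2\pi n+\pi/2$. It is the semigroup property, used at all the scales $h_k$, that excludes such bottlenecks for $p_t$.
\end{remark}

\subsection{Homogeneous spaces and simulated annealing}

Let $G$ act transitively on the right of a compact manifold $M$, preserving a measure $\mu^M$. Let $\Gamma^M$ be formed with the vector fields that $V_1,\ldots,V_d$ induce on $M$. Fix $o\in M$, and let $q_t$ be the density of $o\cdot X_t$ with respect to $\mu^M$. We take $K$ from Theorem~\ref{main} with $T=1$.

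\begin{corollary}
For $0<t\le1$ and $f\in C^\infty(M)$,
$$
\var f(o\cdot X_t)\le Kt\,\E\,\Gamma^M(f)(o\cdot X_t)\;.
$$
If $0<\varepsilon\le1$ and a potential $U$ satisfies $|U+\varepsilon^2\log q_{\varepsilon^2}|\le D$, then the probability measure $\nu$ proportional to $e^{-U/\varepsilon^2}\mu^M$ satisfies
$$
\var_\nu(f)\le K\varepsilon^2e^{2D/\varepsilon^2}\int\Gamma^M(f)\,d\nu\;.
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the bounded function $F(g)=f(o\cdot g)$, for which $\Gamma(F)(g)=\Gamma^M(f)(o\cdot g)$. The second claim is the perturbation argument of R.~Holley and D.~Stroock \cite{HS}: one has $\var_\nu(f)=\min_c\int(f-c)^2d\nu$, and the density of $\nu$ with respect to $q_{\varepsilon^2}\mu^M$ varies by a factor of at most $e^{2D/\varepsilon^2}$.
\end{proof}

For $\varepsilon^2=2D/\log(R+t)$ the exponential factor equals $R+t$. This gives the estimate along the cooling schedule in \cite[Theorem 5.4]{BHT}, without the gradient bound assumed there.

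\section{Gaussian bounds on stratified groups}\label{sec:strat}

We close with the well-known elementary proof of Proposition~\ref{gauss}, with $T=\infty$, when $G$ is stratified and the $V_i$ span the first layer. This case includes the free nilpotent groups. For them, the only analytic facts behind Theorem~\ref{main} are thus the continuity and positivity of $p_t$.

The group is unimodular. Its dilations $\delta_r$ multiply distances by $r$ and volumes by $r^Q$, and $\delta_rX_s$ has the law of $X_{r^2s}$. Hence $v(s)=v(1)s^{Q/2}$ and $p_s(x)=s^{-Q/2}p_1(\delta_{1/\sqrt s}\,x)$. It is therefore enough to prove each half of \eqref{e:gauss} at a single time.

\smallskip
\emph{Lower bound.} Let $m=\min_{|x|\le3}p_1(x)>0$. Given $x$, put $n=\lfloor|x|^2\rfloor+1$ and $x'=\delta_{\sqrt n}\,x$, so that $|x'|\le n$. Choose points $e=x_0,\ldots,x_n=x'$ on a geodesic, with consecutive distances at most $1$. In the Chapman-Kolmogorov formula for $p_n(x')$, restrict the $j$-th variable to the unit ball around $x_j$. This gives
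$$
p_1(x)=n^{Q/2}p_n(x')\ge m\,\bigl(m\,v(1)\bigr)^{n-1}\ge m\,\bigl(m\,v(1)\bigr)^{|x|^2}\;,
$$
where the last step uses $m\,v(1)\le1$.

\smallskip
\emph{Upper bound.} Let $\tau$ be the first time at which $|X|$ reaches $1$. Since $\tau>0$, there is $\beta>0$ with $\E e^{-\tau}\le e^{-\beta}$. If $|X_s|\ge r$, then $X$ has completed $\lfloor r\rfloor$ successive displacements of distance $1$ by time $s$. Their durations are independent copies of $\tau$ by the strong Markov property, so Markov's inequality gives $\P(|X_s|\ge r)\le e^{s+\beta-\beta r}$. By scaling, with $\sqrt s=\beta r/2$,
$$
\P(|X_1|\ge r)=\P\bigl(|X_s|\ge r\sqrt s\bigr)\le e^{\beta-\beta^2r^2/4}\;.
$$
Now consider $p_2(x)=\int p_1(y)\,p_1(y^{-1}x)\,\mu(dy)$. Symmetry and the Cauchy-Schwarz inequality give $p_2\le p_2(e)$, so $p_1$ is bounded by scaling. Since one of $|y|$ and $|y^{-1}x|$ is at least $|x|/2$, we conclude that
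$$
p_2(x)\le2\,\|p_1\|_\infty\,\P\bigl(|X_1|\ge|x|/2\bigr)\le2\,\|p_1\|_\infty\,e^{\beta-\beta^2|x|^2/16}\;.
$$

\begin{thebibliography}{99}

\bibitem{BB} F.~Baudoin and M.~Bonnefont, \emph{The subelliptic heat kernel on $SU(2)$: representations, asymptotics and gradient bounds}, Math. Z. \textbf{263} (2009), 647--672.

\bibitem{BHT} F.~Baudoin, M.~Hairer and J.~Teichmann, \emph{Ornstein-Uhlenbeck processes on Lie groups}, J. Funct. Anal. \textbf{255} (2008), 877--890; arXiv:0711.2419.

\bibitem{BY} F.~Baudoin and G.~Yang, \emph{Li-Yau inequalities on Dirichlet spaces}, preprint (2026), arXiv:2612.09973.

\bibitem{Bony} J.-M.~Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem{BPV} T.~Bruno, M.~M.~Peloso and M.~Vallarino, \emph{Besov and Triebel-Lizorkin spaces on Lie groups}, Math. Ann. \textbf{377} (2020), 335--377; arXiv:1903.05855.

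\bibitem{DM} B.~K.~Driver and T.~Melcher, \emph{Hypoelliptic heat kernel inequalities on the Heisenberg group}, J. Funct. Anal. \textbf{221} (2005), 340--365.

\bibitem{HS} R.~Holley and D.~Stroock, \emph{Logarithmic Sobolev inequalities and stochastic Ising models}, J. Statist. Phys. \textbf{46} (1987), 1159--1194.

\bibitem{Hor} L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{Jer} D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{JSC} D.~Jerison and A.~S\'anchez-Calle, \emph{Estimates for the heat kernel for a sum of squares of vector fields}, Indiana Univ. Math. J. \textbf{35} (1986), 835--854.

\bibitem{LP} F.~Lust-Piquard, \emph{Ornstein-Uhlenbeck semi-groups on stratified groups}, J. Funct. Anal. \textbf{258} (2010), 1883--1908; arXiv:0907.1143.

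\bibitem{Mel} T.~Melcher, \emph{Hypoelliptic heat kernel inequalities on Lie groups}, Stochastic Process. Appl. \textbf{118} (2008), 368--388; arXiv:math/0508420.

\bibitem{SC} L.~Saloff-Coste, \emph{Analyse sur les groupes de Lie \`a croissance polyn\^omiale}, Ark. Mat. \textbf{28} (1990), 315--331.

\bibitem{Var} N.~Th.~Varopoulos, \emph{Fonctions harmoniques sur les groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 519--521.

\bibitem{VSC} N.~Th.~Varopoulos, L.~Saloff-Coste and T.~Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge Tracts in Mathematics \textbf{100}, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
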